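# Exact convergence rates for a sharp-front moving boundary model of malignant invasion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two-phase Fisher–Stefan model, in which cancer cells and surrounding tissue meet at a moving boundary $x=s(t)$. We determine how quickly an invading solution approaches its travelling wave of speed $c$. Away from resonance, $s(t)=ct+s_\infty+\alpha_0e^{-\gamma t}+o(e^{-\gamma t})$, where $\gamma$ is the smallest of three exponents. These are the proliferation rate of the tissue, the spectral gap of the wave, and an exponent $c(\sqrt{c^2+4}-c)$ produced by the no-flux boundary behind the front when $c<2/\sqrt3$. When the spectral gap is not the smallest exponent, we give a formula for $\alpha_0$. When it is, we prove that the rate is attained for every initial condition that is shallower than the wave. Convergence is slow at both ends of the range of invasion speeds: $\gamma\sim2c$ as $c\to0$ and $\gamma\sim3(2-c)$ as $c\to2$. The results also give the exact rate for the one-phase Fisher–Stefan model.

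## 1 Introduction

A tumour that invades healthy tissue is often bounded by a sharp interface, and the speed of this interface is a natural quantity to compare with a model. Models usually predict a limiting speed, whereas observations last a finite time. To relate the two we need to know how long the transient lasts and what controls it.

El-Hachem, McCue and Simpson [1] describe malignant invasion by two logistic reaction–diffusion equations coupled through a Stefan condition. Their simulations approach travelling waves, which they analyse in the phase plane. They leave open how quickly these waves develop.

Equations of this form go back to Mimura, Yamada and Yotsutani [2]. The travelling waves are constructed in [3,4], and Yang [5] proves on the whole line that $s(t)-ct$ converges and that the densities approach the wave. For the one-phase model of Du and Lin [6], the corresponding theorem is due to Du, Matsuzawa and Zhou [7]. Liang and Zhen [8] recently obtained the one-phase front position in higher dimensions. The remainder in all these convergence theorems is $o(1)$. Bui, van Heijster and Marangell [9] prove stability of the one-phase wave for a limiting equation whose boundary moves at the prescribed speed $c$. Transverse stability of two-phase waves is examined in [10]. For bistable and pushed fronts without a moving boundary, exponential convergence is classical and is associated with a spectral gap [11,12,13]. We know of no earlier result that identifies the rate for either Fisher–Stefan model.

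In this work we find the rate and the leading correction to the front position. The spectral gap is only one of three competing exponents. In particular, it does not set the rate for the invading waves in Figures 3–5 of [1].

Several tools are borrowed. Weighted spaces follow Sattinger [12]. The barriers and the superposition of two fronts follow Fife and McLeod [11]. Appendix A adapts [5,7] to our geometry. The measure of steepness in Section 2.7 is a two-phase version of the shape defect function of An, Henderson and Ryzhik [14].

## 2 Results and Discussion

Throughout, $C$ and $\delta$ are positive constants that are independent of $t$ and may change from line to line. We write $f(u)=u(1-u)$.

### 2.1 Mathematical model

We consider the nondimensional model of [1] with an unbounded region of tissue:

$$u_t=u_{xx}+f(u),\quad 0<x<s(t),\qquad\qquad v_t=Dv_{xx}+\lambda f(v),\quad x>s(t),\tag{1}$$

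$$u_x(0,t)=0,\qquad u=v=0\ \text{ and }\ s'=-\kappa_uu_x-\kappa_vv_x\ \text{ at }x=s(t).\tag{2}$$

Here $u$ and $v$ are the densities of cancer cells and tissue, and $D,\lambda>0$. We call $x=0$ the *wall*. We assume

$$\kappa_u>\kappa_v\sqrt{\lambda/D}\ge0,$$

which is the condition for the wave speed $c$ to be positive.

The initial densities $u_0,v_0$ are $C^2$ with bounded derivatives. They vanish at $s(0)$, are positive elsewhere, and satisfy $u_0'(0)=0$. We also assume

$$v_0(x)=v_\infty+O(e^{-\beta x}),\qquad v_\infty>0,\quad\beta>c/(2D).$$

This holds whenever $v_0$ is eventually constant. The far-field tissue density is then

$$g(t)=\frac1{1+\vartheta e^{-\lambda t}},\qquad\vartheta=\frac1{v_\infty}-1.$$

The contraction argument of [2,5,6] gives a unique local classical solution, and Lemma A1 continues it while $s$ stays away from zero. A solution is *invading* if it is global and $s(t)\to\infty$.

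The case $\kappa_v=0$ is the one-phase model. In that case all terms involving $v$ are deleted from the statements and proofs, and we set $\lambda=\infty$ and $y\equiv1$ in Section 2.3.

### 2.2 Travelling wave solutions

We recall the standard phase plane facts [3,4,15]. For each $k<2$ there is a unique decreasing solution of

$$U''+kU'+f(U)=0\quad(z<0),\qquad U(-\infty)=1,\quad U(0)=0.$$

Its trajectory is $U'=-W(U)$, where $W$ is smooth on $[0,1]$ and decreases with $k$. The slope $a(k)=W(0)$ is continuous and strictly decreasing, with $a(0)=1/\sqrt3$ and $a(2^-)=0$.

The tissue profile $V(z)$, $z\ge0$, solves $DV''+cV'+\lambda f(V)=0$ with $V(0)=0$ and $V(\infty)=1$. It is a reflected and rescaled copy of the profile with $k=-c/\sqrt{\lambda D}$, and we write $V'=X(V)$. The speed is the unique root $c\in(0,2)$ of

$$c=\kappa_ua-\kappa_vb,\qquad a=-U'(0)=a(c),\qquad b=V'(0)=\sqrt{\lambda/D}\;a\big(-c/\sqrt{\lambda D}\big).$$

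From now on $U$ is the profile with $k=c$. For some $B>0$,

$$1-U(z)=Be^{\mu z}\big(1+O(e^{\mu z})\big)\quad(z\to-\infty),\qquad\mu=\tfrac12\big(\sqrt{c^2+4}-c\big),\tag{3}$$

and this expansion can be differentiated. Also, $1-V$ and $V'$ are $O(e^{-\nu z})$ for some $\nu>c/D$.

Our starting point is convergence without a rate, which is proved in Appendix A.

**Proposition 1.** *For an invading solution, $s(t)-ct$ has a finite limit $s_\infty$ and $s'(t)\to c$. The differences $u-U(x-s)$ and $v-V(x-s)$ tend to zero uniformly, and in $C^1$ at bounded distance from the interface. The gradients $u_x,v_x$ are bounded.*

### 2.3 The rate of convergence

Define

$$L_u=\partial_z^2+c\partial_z+1-2U,\qquad L_v=D\partial_z^2+c\partial_z+\lambda(1-2V),\qquad\Sigma=\min\Big\{1+\frac{c^2}4,\ \lambda+\frac{c^2}{4D}\Big\}.$$

For $r<\Sigma$, let $w(z;r)$ and $y(z;r)$ solve $(L_u+r)w=0$ and $(L_v+r)y=0$, with

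$$w\sim e^{(-c/2+\sqrt{1+c^2/4-r})z}\quad(z\to-\infty),\qquad y\sim e^{-(c+\sqrt{c^2+4D(\lambda-r)})z/(2D)}\quad(z\to\infty).$$

The Evans function of the wave is

$$E(r)=\Big[rwy-\kappa_ua\,(w'+cw)\,y+\kappa_vb\,\big(y'+\tfrac cDy\big)\,w\Big]_{z=0}.$$

Let $\sigma$ be its first zero in $(0,\Sigma)$, with $\sigma=\Sigma$ if there is none. Put $c_0=2/\sqrt3$ and

$$\omega=\begin{cases}2c\mu=c\big(\sqrt{c^2+4}-c\big),&c<c_0,\\ \infty,&c\ge c_0,\end{cases}\qquad\qquad\gamma=\min\{\omega,\lambda,\sigma\}.$$

We measure the distance from the wave by

$$d(t)=|s(t)-ct-s_\infty|+\max_{-1\le z\le0}|u(s+z,t)-U(z)|+\max_{0\le z\le1}|v(s+z,t)-V(z)|.$$

An initial condition is *shallow* if $u_0,v_0\le1$, $-u_0'\le W(u_0)$ and $v_0'\le X(v_0)$. This means that it is no steeper than the wave at any density.

**Theorem.** *For every invading solution there are constants $\alpha_0,\alpha_1$ such that*

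$$s(t)=ct+s_\infty+(\alpha_0+\alpha_1t)e^{-\gamma t}+O(e^{-(\gamma+\delta)t}),\tag{4}$$

*and (4) can be differentiated once. If $\sigma\ne\min\{\omega,\lambda\}$, then $\alpha_1=0$ and $d(t)=O(e^{-\gamma t})$. Otherwise $d(t)=O(te^{-\gamma t})$.*

*(i) If $\gamma<\sigma$, then $E(\gamma)>0$ and*

$$\alpha_0=\frac{\mathbf 1_{\{\gamma=\omega\}}\,\kappa_u(2\mu-c)Be^{-2\mu s_\infty}\,y(0;\gamma)\;-\;\mathbf 1_{\{\gamma=\lambda\}}\,\kappa_v(c/D)\,\vartheta\,w(0;\gamma)}{E(\gamma)}.\tag{5}$$

*Moreover, $e^{\gamma t}d(t)$ has a positive limit unless $\gamma=\lambda<\omega$ and $v_\infty=1$.*

*(ii) If $\gamma=\sigma$ and the initial condition is shallow, then $e^{\gamma t}d(t)$ or $t^{-1}e^{\gamma t}d(t)$ has a positive limit. If also $\sigma<\min\{\omega,\lambda\}$, then $\alpha_0\neq0$ unless $w(0;\sigma)=y(0;\sigma)=0$.*

Shallow invading solutions exist for all admissible parameters. For example, take the ramp initial conditions of [1] with plateau height $1/2$ and rounded corners. They are shallow when their slopes are small, and by Lemma A2 they invade when the cancer plateau and $s(0)$ are large. For these solutions $t^{-1}\log d(t)\to-\gamma$, so the exponent cannot be improved for any choice of parameters.

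The proof occupies Sections 2.4–2.7.

### 2.4 Phase plane analysis

We need two estimates on the trajectory. Write $Y=1-U$.

**Lemma 1.** *For every $k<2$ the ratio $\rho=W/Y$ decreases with $Y$, so $\rho\ge a(k)$. For $k=c$,*

$$W\le Y\Big(\mu-\frac{Y}{3\mu+c}\Big).\tag{6}$$

*Proof.* The ratio satisfies $\rho^2+Y\rho\rho_Y+k\rho=1-Y$. At $Y=0$ it equals the positive root $\mu_k$ of $\mu_k^2+k\mu_k=1$, and $\rho_Y=-1/(3\mu_k+k)<0$. At a first zero of $\rho_Y$, differentiation would give $Y\rho\rho_{YY}=-1$, which is impossible.

Let $\bar W$ be the right side of (6). It is positive on $(0,1]$ because $\mu(3\mu+c)=1+2\mu^2$. Substitution gives

$$\bar W\bar W_Y+c\bar W-Y(1-Y)=\frac{2Y^3}{(3\mu+c)^2}>0,$$

while the same expression vanishes for $W$. Hence $W-\bar W$ decreases wherever it is positive. It vanishes at $Y=0$, so (6) follows. ∎

**Lemma 2.** *If $c\ge c_0$, the form $\int_{-\infty}^0(\varphi'^2-2Y\varphi^2)\,dz$ is negative definite on a two-dimensional subspace of $H^1_0(-\infty,0)$.*

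*Proof.* Integrating (6) with $Y'=W$ and $Y(0)=1$ gives

$$\frac1Y\le1+\frac{2\mu^2}{1+2\mu^2}\big(e^{-\mu z}-1\big).$$

For $c\ge c_0$ we have $\mu\le1/\sqrt3$. With $\xi=e^{-z/\sqrt3}\ge1$, it follows that

$$2Y\ge\frac{10}{3+2\xi}>\frac{30\xi}{(1+3\xi)^2},$$

where the last inequality is equivalent to $3\xi^2-3\xi+1>0$.

The equation $\varphi''+30\xi(1+3\xi)^{-2}\varphi=0$ has the bounded solution

$$\varphi=P_5\Big(\frac{3\xi-1}{3\xi+1}\Big),$$

where $P_5(x)=x(63x^4-70x^2+15)/8$ is the Legendre polynomial. The argument of $P_5$ runs from $1/2$ to $1$. Since $P_5(1/2)>0$, $P_5(1/\sqrt2)<0$ and $P_5(1)>0$, the function $\varphi$ has two zeros $z_2<z_1<0$.

Integration by parts shows that the form is strictly negative on the restrictions of $\varphi$ to $(z_2,z_1)$ and to $(-\infty,z_2)$. Cutting off the second restriction linearly on $[-2n,-n]$ changes its value by $o(1)$ as $n\to\infty$. The two functions have disjoint interiors of support, which proves the lemma. ∎

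### 2.5 Linearisation about the wave

Let $H$ be the Hilbert space of pairs $P=(p,q)$ with norm

$$\|P\|^2=\frac{\kappa_u}a\int_{-\infty}^0e^{cz}p^2\,dz+\frac{\kappa_v}{Db}\int_0^\infty e^{cz/D}q^2\,dz$$

and inner product $(\cdot,\cdot)$. The operator $\mathcal A_0=-(L_u,L_v)$, with $p(0)=q(0)=0$, is self-adjoint on the weighted space $H^2\cap H_0^1$. Multiplication by $e^{cz/2}$ and $e^{cz/(2D)}$ turns its components into Schrödinger operators, so its essential spectrum is $[\Sigma,\infty)$.

In the frame attached to the interface, the linearised equation is $P_t=-\mathcal AP$, where

$$\mathcal AP=\mathcal A_0P-\ell(P)Z,\qquad Z=(U',V'),\qquad\ell(P)=-\kappa_up'(0)-\kappa_vq'(0).$$

**Lemma 3.**

*(a) The number $\sigma_0=\inf\operatorname{spec}\mathcal A_0$ satisfies*

$$\sigma_0\ge\min\Big\{a,\ \max\Big(\frac\lambda{\sqrt3},\ \frac{c^2}{4D}-\lambda\Big)\Big\}.$$

*The functions $w(\cdot;r)$ and $y(\cdot;r)$ are positive for $r<\sigma_0$.*

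*(b) The operator $\mathcal A$ is self-adjoint for an equivalent inner product, and $\inf\operatorname{spec}\mathcal A=\sigma\ge\sigma_0$. If $\sigma<\Sigma$, it is a simple isolated eigenvalue. Also, $E>0$ on $(0,\sigma)$.*

*(c) $\gamma<\Sigma$.*

*Proof.* (a) Take $\phi=UY^{1/3}$. If $\rho\ge\rho_0$ with $\rho_0\le3/4$, direct calculation and the arithmetic–geometric mean inequality give

$$-\frac{L_u\phi}\phi=\frac23U+\frac{\rho^2}3\Big(\frac2U-\frac43\Big)\ge\frac43\rho_0-\frac49\rho_0^2\ge\rho_0.$$

A positive supersolution bounds the quadratic form from below (Barta's inequality). By Lemma 1 we may take $\rho_0=a$. After rescaling, the same calculation applies to $L_v$ with $\rho_0=1/\sqrt3$, because $a(k)\ge1/\sqrt3$ for $k<0$. This gives the bound $\lambda/\sqrt3$. The Schrödinger potential of $-L_v$ is at least $c^2/(4D)-\lambda$, which gives the other bound. Finally, a zero of $w$ or $y$ would make $r$ a Dirichlet eigenvalue on a subinterval, forcing $r\ge\sigma_0$.

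(b) Since $L_uU'=L_vV'=0$, Green's formula gives $\ell(P)=-(\mathcal A_0P,Z)$. Hence $\mathcal A=S\mathcal A_0$, where $S=I+(\cdot,Z)Z$. It follows that $\mathcal A$ is self-adjoint for

$$\langle P,Q\rangle=(S^{-1}P,Q)=(P,Q)-\frac{(P,Z)(Q,Z)}{1+\|Z\|^2}.$$

(Changing the inner product is a familiar device when the eigenvalue enters a boundary condition [16].) We have $\langle\mathcal AP,P\rangle=(\mathcal A_0P,P)$ and $\langle P,P\rangle\le\|P\|^2$, so $\mathcal A\ge\sigma_0$. The difference $\mathcal A^{-1}-\mathcal A_0^{-1}$ has rank one, so the essential spectrum is unchanged.

For $0<r<\Sigma$, the eigenvalue problem for $(\phi,\psi)\in H$ is

$$(L_u+r)\phi=r\zeta U',\quad(L_v+r)\psi=r\zeta V',\quad\phi(0)=\psi(0)=0,\quad r\zeta=\kappa_u\phi'(0)+\kappa_v\psi'(0).\tag{7}$$

The functions $\tilde w=\phi-\zeta U'$ and $\tilde y=\psi-\zeta V'$ solve the homogeneous equations. Using $U''(0)=ca$ and $V''(0)=-cb/D$, the conditions at $z=0$ become

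$$\tilde w=a\zeta,\qquad\tilde y=-b\zeta,\qquad\kappa_u\tilde w'+\kappa_v\tilde y'+\big(\kappa_uac-\kappa_vbc/D-r\big)\zeta=0.\tag{8}$$

Membership of $H$ forces $\tilde w$ and $\tilde y$ to be multiples of $w$ and $y$. Then (8) is a $3\times3$ system with determinant $-E(r)$. Its first two rows are independent unless $w(0)=y(0)=0$, in which case the first and third are independent. So the eigenvalues in $(0,\Sigma)$ are the zeros of $E$, and they are simple.

Green's formula also gives

$$\frac{E(r)}r=w(0)y(0)+\kappa_uy(0)\int_{-\infty}^0e^{cz}w|U'|\,dz+\frac{\kappa_v}Dw(0)\int_0^\infty e^{cz/D}yV'\,dz.\tag{9}$$

By (a), $E>0$ on $(0,\sigma_0)$, and hence on $(0,\sigma)$.

(c) Clearly $\gamma\le\lambda<\lambda+c^2/(4D)$. If $c<c_0$, then $1+c^2/4-\omega=(\mu-c/2)^2>0$.

If $c\ge c_0$, choose $\varphi\ne0$ in the subspace of Lemma 2 so that $P=(e^{-cz/2}\varphi,0)$ satisfies $(P,Z)=0$. Then $\langle P,P\rangle=\|P\|^2$, and the Rayleigh quotient of $P$ is

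$$1+\frac{c^2}4+\frac{\int(\varphi'^2-2Y\varphi^2)}{\int\varphi^2}<1+\frac{c^2}4.$$

Thus $\sigma<1+c^2/4$. ∎

The motion of the interface involves $\ell(P)$, so we need a norm that controls first derivatives at a point. Put $\|P\|_*=\|\mathcal A^{7/8}P\|$, as in the usual semigroup framework [17]. By Sobolev interpolation, the quantity

$$N(P)=\|P'\|+\sup e^{cz/2}(|p|+|p'|)+\sup e^{cz/(2D)}(|q|+|q'|)$$

is at most $C\|P\|^{1/4}\|\mathcal AP\|^{3/4}$. Summing this over dyadic spectral pieces of $P$ gives the first of the following bounds, and the spectral theorem gives the second:

$$N(P)\le C\|P\|_*,\qquad\|e^{-t\mathcal A}P\|_*\le C(1+t^{-7/8})e^{-\sigma t}\|P\|.\tag{10}$$

### 2.6 Perturbation solution for $t\gg1$

We first build the wall and the far field into the approximation. Put $z=x-s(t)$ and $\eta=s'-c$. Write $U_1=U(x-s)$ and $U_2=U(-x-s)$, and let $U_1',U_2'$ denote $U'$ at the same arguments. For any function $s(t)$, the product $\Pi=U_1U_2$ satisfies

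$$\Pi_t-\Pi_{xx}-f(\Pi)=-\eta(U_1'U_2+U_1U_2')+\mathcal R,\qquad\mathcal R=\Pi(1-U_1)(1-U_2)+2U_1'U_2'.\tag{11}$$

It also satisfies $\Pi_x(0,t)=0$, and (3) gives $|\mathcal R|\le Ce^{-2\mu s}$. In this section, when $c\ge c_0$ we replace $U_2$ by $1$ and $U_2'$ by $0$. Then (11) holds with $\mathcal R=0$, and $\Pi_x(0,t)=O(e^{-\mu s})$.

Let $\chi(x)$ be smooth, equal to $0$ for $x\le1$ and to $1$ for $x\ge2$. For large $t$ define

$$\tilde p=u-\Pi,\qquad p=\chi\tilde p,\qquad q=v-g(t)V(z).$$

Regard $P=(p,q)$ as a function of $(z,t)$, extending $p$ by zero.

On bounded time intervals, comparison with $Ce^{Ct-\beta x}$ gives $v-g=O(e^{-\beta x})$. Parabolic estimates give the same decay for the derivatives when $t>0$. Hence $P$ is continuous with values in the domain of $\mathcal A$, and is $C^1$ with values in $H$.

The Stefan condition reads

$$\eta=\ell(P)+\eta_0,\qquad\eta_0=-\kappa_ua\big(1-U_2|_{z=0}\big)+\kappa_vb(1-g).\tag{12}$$

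Substitution in (1) gives

$$P_t+\mathcal AP=G+K+F,\tag{13}$$

where

$$G=\eta_0Z-\big(\chi\mathcal R,\ \lambda g(1-g)f(V)\big),\qquad K=\big(-2\chi'\tilde p_x-\chi''\tilde p,\ 0\big),$$

and the components of $F$ are

$$F_u=\eta p_z+(2U-u-\Pi)p+\eta\big(\chi(U_1'U_2+U_1U_2')-U'\big),$$

$$F_v=\eta q_z+\lambda(2V-v-gV)q+\eta(g-1)V'.$$

Set

$$\varepsilon(t)=|\eta|+\sup|u-U|+\sup|v-V|+|1-g|+e^{-\mu s}.$$

By Proposition 1, $\varepsilon\to0$ and $s-ct$ is bounded. Since $c>0$, bounded functions on $z<0$ have finite weighted norm. Using (10) and (12), we obtain

$$\|G\|+|\eta_0|\le Ce^{-\gamma t},\qquad\|F\|\le C\varepsilon\,\big(\|P\|_*+|\eta_0|\big),\qquad\|K\|\le Ce^{-c^2t/2}\sup_{1\le x\le2}\big(|\tilde p|+|\tilde p_x|\big).\tag{14}$$

**Step 1: decay of $K$ implies decay of $P$.** Suppose $0<\theta<\gamma$ and $\|K\|=O(e^{-\theta t})$. Let $M(t)=\sup_{T\le\tau\le t}e^{\theta\tau}\|P(\tau)\|_*$. Since $\theta<\sigma$, Duhamel's formula with (10) and (14) gives

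$$M(t)\le C_T+C\Big(\sup_{\tau\ge T}\varepsilon(\tau)\Big)M(t),$$

where $C$ is independent of $T$. Taking $T$ large gives $\|P\|_*+|\eta|=O(e^{-\theta t})$.

**Step 2: decay of $P$ improves the decay of $K$.** Let $m=1$ if $c<c_0$, and $m=c\mu<1$ otherwise. Suppose $\|P\|_*+|\eta|=O(e^{-\theta t})$ with $\theta<\gamma$. Fix $0<\theta'<\min\{\theta,m\}$ and $k_0>0$ with $\theta'+2k_0<1$. In the variables $(x,t)$,

$$\tilde p_t-\tilde p_{xx}-(1-u-\Pi)\tilde p=O(e^{-\theta t}),\qquad\tilde p_x(0,t)=O(e^{-mt}).$$

By Proposition 1, there is $R$ such that $1-u-\Pi\le-\theta'-2k_0$ for $x\le s-R$ and large $t$. On $s-R\le x\le s$, (10) gives $\tilde p=O(e^{-\theta t})$.

For large $C$, the functions $\pm Ce^{-\theta't}(1+k_0e^{-x})$ are therefore barriers on $0\le x\le s-R$. So $\sup|\tilde p|=O(e^{-\theta't})$. Interior parabolic estimates give the same bound for $\tilde p_x$ on $[1,2]$, and hence

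$$\|K\|=O\big(e^{-(\theta'+c^2/2)t}\big).$$

**Step 3: iteration.** We have

$$m+c^2/2\ge1+c^2/4>\gamma.$$

Indeed, for $c\ge c_0$ the left side equals $c\sqrt{1+c^2/4}$, and the second inequality follows from Lemma 3(c). Initially $\|K\|=O(e^{-c^2t/2})$, because $\tilde p$ and $\tilde p_x$ are bounded. Finitely many applications of Steps 1 and 2 then give $\|P\|_*+|\eta|=O(e^{-\theta t})$ for every $\theta<\gamma$.

One more application of Step 2 gives $\|K\|=O(e^{-(\gamma+\delta)t})$. Step 2 and (10) also show that $\varepsilon$ decays exponentially, so $\|F\|=O(e^{-(\gamma+\delta)t})$.

**Step 4: the expansion.** We now know that $s-ct-s_\infty$ decays exponentially. Therefore, for $c<c_0$ and uniformly in $0\le x\le s$,

$$1-U_2=Be^{-2\mu s_\infty}e^{-\mu z}e^{-\omega t}\big(1+O(e^{-\delta t})\big),\tag{15}$$

with the corresponding expansion for $U_2'$. Also, $1-g=\vartheta e^{-\lambda t}+O(e^{-2\lambda t})$.

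The function $e^{-\mu z}(f(U)-2\mu U')$, which is the leading part of $\mathcal R$ up to a factor depending on $t$, is bounded. Removing $\chi$ from it costs $O(e^{-cs/2})$ in the weighted norm. Thus (13) becomes

$$P_t+\mathcal AP=e^{-\gamma t}G_*+O(e^{-(\gamma+\delta)t})\quad\text{in }H,$$

where $G_*\in H$ is fixed and $G_*=0$ if $\gamma<\min\{\omega,\lambda\}$.

If $\gamma<\sigma$, Duhamel's formula gives $P=e^{-\gamma t}(\mathcal A-\gamma)^{-1}G_*+O(e^{-(\gamma+\delta)t})$ in $\|\cdot\|_*$.

If $\gamma=\sigma$, then $\sigma$ is a simple isolated eigenvalue by Lemma 3. Let $\Psi$ be its normalised eigenfunction. The preceding argument applies on the orthogonal complement of $\Psi$. Integrating the scalar equation along $\Psi$ gives

$$\langle P,\Psi\rangle=\big(\mathrm{const}+t\langle G_*,\Psi\rangle\big)e^{-\gamma t}+O(e^{-(\gamma+\delta)t}).$$

In both cases,

$$P=(P_0+tP_1)e^{-\gamma t}+O(e^{-(\gamma+\delta)t})\quad\text{in }\|\cdot\|_*,$$

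with $P_0,P_1$ in the domain of $\mathcal A$, and $P_1=0$ unless $\sigma=\min\{\omega,\lambda\}$. By (12), $\eta$ has an expansion of the same form, and integrating it proves (4). The differences $u(s+z,t)-U$ and $v(s+z,t)-V$ have such expansions in $C^1$ on bounded intervals. This proves the upper bounds on $d$.

**Step 5: the amplitude.** Let $(\phi,\psi,\zeta)$ be the coefficients of $te^{-\gamma t}$ in the expansions of $u-U$, $v-V$ and $s-ct-s_\infty$. If these all vanish, take the coefficients of $e^{-\gamma t}$ instead. We call this the *leading triple*.

In the moving frame,

$$u_t=u_{zz}+(c+\eta)u_z+f(u),\qquad v_t=Dv_{zz}+(c+\eta)v_z+\lambda f(v).$$

Subtract the equations for $U$ and $V$, divide by the leading time factor, and pass to the limit along time translates in the sense of distributions. Together with (2), this shows that the leading triple solves (7) with $r=\gamma$.

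By uniqueness for ordinary differential equations, the triple vanishes if $\zeta=0$, $\phi=0$ on $[-1,0]$ and $\psi=0$ on $[0,1]$. Hence $d(t)$, divided by the leading time factor, has a positive limit whenever the leading triple is nonzero.

Suppose $\gamma<\sigma$. Then $\zeta=\alpha_0$, and (15) gives

$$(\phi,\psi)=P_0-\Big(\mathbf 1_{\{\gamma=\omega\}}Be^{-2\mu s_\infty}e^{-\mu z}U,\ \ \mathbf 1_{\{\gamma=\lambda\}}\vartheta V\Big).$$

The last pair is not in $H$ unless it vanishes, since $\mu>c/2$ for $c<c_0$. This proves the assertion about $d$ in (i).

With $\tilde w,\tilde y$ as in (8), the Wronskians $I_u=e^{cz}(\tilde w'w-\tilde ww')$ and $I_v=e^{cz/D}(\tilde y'y-\tilde yy')$ are constant. We evaluate them at infinity, where $P_0$ and $Z$ contribute nothing. Since $w(z;\omega)\sim e^{(\mu-c)z}$ and $y(z;\lambda)\sim e^{-cz/D}$,

$$I_u=\mathbf 1_{\{\gamma=\omega\}}(2\mu-c)Be^{-2\mu s_\infty},\qquad I_v=-\mathbf 1_{\{\gamma=\lambda\}}\vartheta c/D.$$

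Multiplying the last equation of (8) by $w(0)y(0)$ gives

$$\zeta E(\gamma)=\kappa_uy(0)I_u+\kappa_vw(0)I_v.$$

This is (5), and part (i) is proved. ∎

### 2.7 Shallow initial conditions

It remains to show that the slowest eigenmode is present in the solution. For a shallow initial condition we have $0\le u,v\le1$, and we can define

$$j_1=\kappa_u\big(u_x+W(u)\big),\qquad j_2=\kappa_v\big(X(v)-v_x\big).$$

At the interface, $\eta=j_2-j_1$. Put $D_1=1$ and $D_2=D$. The trajectory equations $WW'-cW+f=0$ and $DXX'+cX+\lambda f=0$ give, in the moving frame,

$$\partial_tj_i=D_i\partial_z^2j_i+(c+\eta)\partial_zj_i+b_ij_i,\tag{16}$$

$$b_1=1-2u+W''(u)\big(W(u)-u_x\big),\qquad b_2=\lambda(1-2v)+DX''(v)\big(X(v)+v_x\big).$$

At the interface we have $u_{xx}=-s'u_x$ and $Dv_{xx}=-s'v_x$. Since $W'(0)=c$ and $X'(0)=-c/D$,

$$\partial_zj_1=\kappa_u|u_x|(j_2-j_1),\qquad D\partial_zj_2=\kappa_vv_x(j_2-j_1)\qquad\text{at }z=0.\tag{17}$$

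**Positivity.** Initially $j_i\ge0$. At the wall $j_1=\kappa_uW(u)>0$ for $t>0$, and at infinity $j_2\to\kappa_vX(g)\ge0$.

For $\epsilon>0$ and large $C$, the functions $j_i+\epsilon e^{Ct}$ are strict supersolutions of (16) and satisfy (17). A first zero cannot be interior. At the interface, (17) would give the vanishing component a nonnegative outward derivative, contradicting Hopf's lemma. Thus $j_i\ge0$.

The strong maximum principle and Hopf's lemma now give $j_1>0$ up to the interface for $t>0$. Then (17) excludes $j_2=0$ at the interface, and so $j_2>0$ everywhere.

**A lower bound.** Let $b_i^\infty$ be the locally uniform limits of $b_i$, which exist by Proposition 1. Put $m_1=e^{cz}/(\kappa_ua)$ and $m_2=e^{cz/D}/(\kappa_vb)$. For a pair $\Phi=(\Phi_1,\Phi_2)$ on the two half-lines, not required to vanish at $z=0$, define

$$Q(\Phi)=\sum_i\int m_i\big(D_i\Phi_i'^2-b_i^\infty\Phi_i^2\big)\,dz+\big(\Phi_2(0)-\Phi_1(0)\big)^2,\qquad|\Phi|^2=\sum_i\int m_i\Phi_i^2\,dz.$$

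Take $\Phi\in H^1$ with bounded support. Multiply (16) by $m_i\Phi_i^2/j_i$ and integrate by parts, as in Picone's identity. With $l_i=\partial_z\log j_i$, the interior terms obey

$$D_i\Phi_i^2l_i^2-(2D_i\Phi_i'-\eta\Phi_i)\Phi_il_i\ge-D_i\Big(\Phi_i'-\frac{\eta\Phi_i}{2D_i}\Big)^2.$$

By (17), with $\beta_1=|u_x|/a\to1$ and $\beta_2=v_x/b\to1$, the boundary terms are

$$\beta_1\Phi_1^2\Big(\frac{j_2}{j_1}-1\Big)+\beta_2\Phi_2^2\Big(\frac{j_1}{j_2}-1\Big)\ge-\big(\sqrt{\beta_1}\,\Phi_1-\sqrt{\beta_2}\,\Phi_2\big)^2.$$

Therefore

$$\frac d{dt}\sum_i\int m_i\Phi_i^2\log j_i\,dz\ge-Q(\Phi)-o(1).\tag{18}$$

**Choice of $\Phi$.** Suppose $\gamma=\sigma$. Write the eigenfunction as $\Psi=(\Psi_1,\Psi_2)$ and set

$$\Phi_1=\kappa_u\big(\Psi_1'+W'(U)\Psi_1\big)=\kappa_uU'\Big(\frac{\Psi_1}{U'}\Big)',\qquad\Phi_2=\kappa_v\big(X'(V)\Psi_2-\Psi_2'\big)=-\kappa_vV'\Big(\frac{\Psi_2}{V'}\Big)'.$$

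This pair is nonzero because $\Psi\neq0$ and $\Psi(0)=0$. Differentiating (7) gives $D_i\Phi_i''+c\Phi_i'+b_i^\infty\Phi_i=-\sigma\Phi_i$. At $z=0$,

$$\Phi_1'=\kappa_ua(\Phi_2-\Phi_1),\qquad D\Phi_2'=\kappa_vb(\Phi_2-\Phi_1).$$

The pair lies in the weighted space $H^2$, so integration by parts gives $Q(\Phi)=\sigma|\Phi|^2$. For any $\delta>0$, truncation then gives a pair with bounded support, $|\Phi|=1$ and $Q(\Phi)<\sigma+\delta$.

If the leading triple were zero, Step 4 would give $j_i=O(e^{-(\sigma+\delta)t})$ on bounded intervals for some $\delta>0$. This contradicts the time integral of (18). So the leading triple is nonzero, which proves the first assertion of (ii).

If $\sigma<\min\{\omega,\lambda\}$, the leading pair $(\phi,\psi)$ is an eigenfunction and $\zeta=\alpha_0$. If $\zeta=0$, the last equation of (7) shows that neither $\phi$ nor $\psi$ is identically zero. They are then nonzero multiples of $w$ and $y$ that vanish at $z=0$, so $w(0;\sigma)=y(0;\sigma)=0$. This completes the proof of the Theorem. ∎

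### 2.8 Qualitatively different regimes

Each of the three exponents controls convergence in some range of parameters.

**Proposition 2.**

*(a) If $c\le1/5$ and $\lambda\ge2/3$, every invading solution has $\gamma=c(\sqrt{c^2+4}-c)$ and $\alpha_0>0$. The same holds for any fixed $\lambda$ once $c$ is small enough.*

*(b) If $\kappa_v>0$ and $\lambda<\min\{\omega,a,c^2/(8D)\}$, then $\gamma=\lambda$ and $\alpha_0$ has the sign of $v_\infty-1$.*

*(c) If $\kappa_u\to\infty$ with $D,\lambda,\kappa_v$ fixed, then $c\to2$ and $\gamma=\sigma\sim3(2-c)$.*

*Proof.* Integrating the trajectory equation and using $W\le\mu Y$ gives

$$a^2=\frac13-2c\int_0^1W\,dU\ge\frac13-\frac\omega2.$$

For $c\le1/5$ we have $\omega<3/8$, and hence $a>3/8$. If also $\omega<\lambda/\sqrt3$, which holds under either hypothesis in (a), then Lemma 3(a) gives $\omega<\sigma_0$. So $\gamma=\omega<\lambda$ and $y(0;\omega)>0$, and (5) proves (a).

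In case (b), Lemma 3(a) gives $\lambda<\sigma_0$, so $w(0;\lambda)>0$ and (5) applies again. Part (c) is proved in Appendix B. ∎

The invading waves in Figures 3–5 of [1] have $c=0.2$ or $c=0.1$, and $\lambda\in\{1,2\}$. For these parameters, part (a) gives $\gamma\approx0.362$ and $\gamma\approx0.190$, respectively. The front speed eventually approaches $c$ from below, whatever the invading initial condition.

For the one-phase model, $\gamma=\min\{\omega,\sigma\}$. Whenever $\omega<\sigma$, which includes all $c\le1/5$, every spreading solution satisfies

$$s(t)=ct+s_\infty+\frac{\kappa_u(2\mu-c)B}{E(\omega)}\,e^{-2\mu(ct+s_\infty)}+O(e^{-(\omega+\delta)t}).$$

This identifies the $o(1)$ term in the theorem of [7] for logistic growth and symmetric initial data.

## 3 Conclusion

We have determined how quickly invading travelling waves develop in the two-phase Fisher–Stefan model. Three processes compete: the wall retards the front, the tissue ahead relaxes to its carrying capacity, and the profile adjusts its shape. The slowest process sets the rate. In the first two cases, the leading correction depends on the initial condition only through $s_\infty$ or $v_\infty$. The transient lasts a time of order $1/c$ for slow waves and $1/(2-c)$ for fast waves, so measured speeds in these regimes need particular care.

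The lower bounds have two limitations. If $\gamma=\lambda<\omega$ and $v_\infty=1$, the leading term vanishes and we do not identify the next one. If $\gamma=\sigma$, we prove that the leading term is nonzero only for shallow initial conditions. Natural extensions include the balanced case $c=0$, slowly decaying variations in the far-field tissue density, and radial geometries.

## Appendix A: Convergence without a rate

Comparison with the logistic equation shows that $u$ and $v$ are bounded and that $\limsup_{t\to\infty}\sup(u,v)\le1$.

**Lemma A1.** *The quantities $u_x$, $v_x$ and $s'$ are bounded independently of $t$.*

*Proof.* Put $J_1=\kappa_u^2(u_x^2+2u^2)$ and $J_2=\kappa_v^2(v_x^2+2\lambda v^2/D)$. Then

$$(\partial_t-\partial_x^2)J_1\le C-2\kappa_u^2u_x^2,\qquad(\partial_t-D\partial_x^2)J_2\le C-2\lambda\kappa_v^2v_x^2.$$

So each $J_i$ is a strict subsolution where it is large. Also, $J_1$ is bounded at the wall and $J_2$ is bounded at infinity. A sufficiently large value of $\max(J_1,J_2)$ must therefore first be reached at the interface, where

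$$\partial_xJ_1=-2s'J_1,\qquad D\partial_xJ_2=-2s'J_2.$$

If $J_1\ge J_2$ there, then $s'\ge0$ and $\partial_xJ_1\le0$. If $J_2\ge J_1$, then $s'\le0$ and $\partial_xJ_2\ge0$. Both contradict Hopf's lemma. ∎

The $L^p$ and Schauder estimates in the moving frame now give uniform $C^{2+\alpha,1+\alpha/2}$ bounds for invading solutions when $t\ge1$.

**Lemma A2.** *There are $K_0,\delta_0>0$ with the following property. Let $0<\epsilon_0\le1/2$, $\epsilon(t)=\epsilon_0e^{-\delta_0(t-T)}$ and $(s^\pm)'=c\pm K_0\epsilon$. Each of the following sets of inequalities holds for all $t\ge T$ if it holds at $t=T$:*

*(a) $s^-<s$, $\ u\ge(1-\epsilon)U(x-s^-)U(-x-s^-)$ on $[0,s^-]$, and $v\le(1+\epsilon)V(x-s^-)$ on $[s,\infty)$. Here we require $s^-(T)\ge R(\epsilon_0)$, a sufficiently large constant.*

*(b) $s<s^+$, $\ u\le(1+\epsilon)U(x-s^+)$ on $[0,s]$, and $v\ge(1-\epsilon)V(x-s^+)$ on $[s^+,\infty)$.*

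*Proof.* Choose $K_0>\kappa_ua+\kappa_vb+1$ so large that $K_0|U'|+U^2\ge1/4$ and $K_0V'+\lambda V^2\ge\lambda/4$. Put $\delta_0=\min\{1/64,\lambda/8,2c\mu\}$. For large $R$, we have $U(-s^-)\ge1/2$, and $e^{-2\mu s^-}/\epsilon$ is as small as we please for all $t\ge T$.

The residuals in (1) of $(1+\epsilon)U(x-s^+)$ and $(1\pm\epsilon)V(x-s^\mp)$ are

$$\epsilon\big[-\delta_0U+(1+\epsilon)(K_0|U'|+U^2)\big]\ge0,\qquad\pm\epsilon\big[-\delta_0V+(1\pm\epsilon)(K_0V'+\lambda V^2)\big].$$

The last bracket is nonnegative. By (11), the residual of the product barrier in (a) is at most

$$\epsilon(\delta_0-1/32)+Ce^{-2\mu s^-}\le0.$$

The conditions at the wall also have the required signs. So the inequalities for the densities persist while the interfaces remain ordered.

At a first contact with $s^+$, comparing slopes gives

$$s'\le c+\epsilon(\kappa_ua+\kappa_vb)<(s^+)'.$$

At a first contact with $s^-$, it gives

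$$s'\ge c-\epsilon(\kappa_ua+\kappa_vb)-Ce^{-2\mu s^-}>(s^-)'.$$

Both are impossible. ∎

*Proof of Proposition 1.* Since $s\to\infty$, comparison with logistic Dirichlet problems on long fixed intervals gives $u\to1$ locally uniformly. Also, $v(x,T)\to g(T)$ as $x\to\infty$, and $g(T)\to1$.

We can therefore start both barriers with $\epsilon_0=1/2$ at a large time $T$, taking $s^-(T)=R(1/2)$ and $s^+(T)$ large. Thus $s-ct$ is bounded. Extending all densities and profiles by zero, we have uniformly in $x\ge0$

$$\begin{aligned}U(x-ct+C)-o(1)&\le u\le U(x-ct-C)+o(1),\\ V(x-ct-C)-o(1)&\le v\le V(x-ct+C)+o(1).\end{aligned}\tag{19}$$

For any $t_n\to\infty$, a subsequence of the translates by $(ct_n,t_n)$ converges to a solution $(u^*,v^*,s^*)$ defined for all real $x$ and $t$. This limit satisfies (19) without the error terms.

We claim that if $s^*(t)\le ct+h$ for all $t$, then

$$u^*\le U(x-ct-h),\qquad v^*\ge V(x-ct-h),\tag{20}$$

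and that the reverse inequalities hold if $s^*(t)\ge ct+h$ for all $t$.

To see this, consider the two logistic equations on either side of the line $x=ct+h$, with zero Dirichlet data on that line. The solutions starting from $1$ decrease in time in the moving frame. Those starting from the lower bounds in (19), with $C$ enlarged if necessary, increase. Each limit is a positive steady state that vanishes on the line and tends to $1$ at infinity. By the uniqueness in Section 2.2, it is $U$ or $V$. Starting these comparison solutions at time $-n$ and letting $n\to\infty$ proves the claim.

Now let $h=\limsup(s-ct)$ and choose $t_n$ with $s(t_n)-ct_n\to h$. Then $s^*\le ct+h$ with equality at $t=0$, so $(s^*)'(0)=c$. By (20), $-u^*_x\le a$ and $v^*_x\ge b$ at $(h,0)$. The Stefan condition forces equality in both. Hopf's lemma and the strong maximum principle then show that $(u^*,v^*,s^*)$ is the travelling wave for $t\le0$.

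By (19), the solution at time $t_n$ is therefore uniformly close to the wave with interface $ct_n+h$. For any small $\epsilon_0$ and large $n$, Lemma A2(a) applies with $T=t_n$ and $s^-(T)=ct_n+h-\epsilon_0$. Hence

$$\liminf(s-ct)\ge h-\epsilon_0(1+K_0/\delta_0).$$

Letting $\epsilon_0\to0$ gives $s-ct\to h=:s_\infty$.

Every limit of translates now has $s^*=ct+s_\infty$, so by the claim it is the travelling wave. The remaining assertions follow from compactness and (19). ∎

## Appendix B: The fast-wave limit

We prove Proposition 2(c). The speed relation shows that $c\to2$ as $\kappa_u\to\infty$. Put $\varpi^2=1-c^2/4\sim2-c$. Define $\Lambda$ by $U(-\Lambda)=1/2$, and use the coordinate $\xi=z+\Lambda$.

As $c\to2$, we have $\Lambda\to\infty$, and $U$ converges locally to the Fisher–Kolmogorov wave $U_*$ of speed $2$ with $U_*(0)=1/2$. Recall that $|U_*'|\sim\mathrm{const}\cdot\xi e^{-\xi}$ as $\xi\to\infty$. Since $W$ decreases with the speed,

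$$U\le U_*\le Ce^{-\xi/2}\quad(0\le\xi\le\Lambda),\qquad1-U\le1-U_*\le Ce^{\xi/3}\quad(\xi\le0).$$

Take $r=(n^2-1)\varpi^2$ with $1\le n\le5/2$. The function $\varphi=e^{c\xi/2}w$ solves

$$\varphi''+(n^2\varpi^2-2U)\varphi=0.$$

After multiplication by a positive constant, it converges in $C^1_{\rm loc}$, uniformly in $n$, to a positive multiple $\varphi_*$ of $e^\xi|U_*'|$. We normalise so that $\varphi_*'(\infty)=1$. For $c$ near $2$, $\varphi$ is positive on any fixed half-line $\xi\le\xi_0$.

Variation of constants and Gronwall's inequality give $|\varphi|\le C(1+\xi)$ on $[0,\Lambda]$. Dominated convergence then gives, uniformly on $[0,\Lambda]$,

$$\varphi=\big(\varphi_*'(\xi)+o(1)\big)\frac{\sin n\varpi\xi}{n\varpi}+O(1),\qquad\varphi'=\big(\varphi_*'(\xi)+o(1)\big)\cos n\varpi\xi+O(\varpi).\tag{21}$$

For $n=1$, $w$ is a multiple of $|U'|$. Hence $\varphi>0$ on $[0,\Lambda]$ and $\varphi'(\Lambda)=-(c/2)\varphi(\Lambda)$. By (21), this forces $\varpi\Lambda\to\pi$.

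For general $n$ we have $y(0)>0$ and $y'(0)/y(0)+c/D=o(1)$. We also have $\kappa_ua\ge\max\{c,\kappa_vb\}$. So $E(r)$ is a negative multiple of

$$\varphi'(\Lambda)+(1+o(1))\varphi(\Lambda)=\frac{\sin n\pi+o(1)}{n\varpi}.\tag{22}$$

Thus $E$ has a zero with $n\to2$, and any sequence of zeros in this range accumulates only at $n=1$ or $n=2$.

Suppose there were zeros with $r>0$ and $n\to1$. By (9), $\varphi$ would vanish at some $\xi_1\le\Lambda$. Since $\varphi_*>0$, we have $\xi_1\to\infty$, and (21) then gives $\varpi\xi_1\to\pi$. By (21) again, $\varphi'<0$ on $[\xi_1,\Lambda]$. The left side of (22) is then strictly negative, a contradiction.

Hence $\sigma=(3+o(1))\varpi^2$. Since $\omega=\infty$ and $\sigma<\lambda$ for $c$ near $2$, we conclude that $\gamma=\sigma\sim3(2-c)$. ∎
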